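\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{The generic independence of sparse graphs in $\ell_q^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C25; Secondary 05B35, 05C70}

\begin{abstract}
Kitson and Power conjectured that, for $1<q<\infty$ and $q\neq2$, Maxwell's counting conditions determine the rigidity matroid of $\ell_q^d$ in every dimension. Equivalently, a union of $k$ forests should be independent in $\ell_q^k$. We prove the conjecture asymptotically, for all graphs and uniformly in $q$: a union of $k$ forests is independent in dimension $k+O(k^{2/3}\sqrt{\log k})$. The previous general bound was $2k-1$, which is the true value for the Euclidean norm. We also show that every graph of maximum degree at most $2d-1$ is independent in $\ell_q^d$, which is best possible, and that anchoring each vertex of a $(2d-2)$-regular graph to a minimally rigid block gives a minimally rigid graph.
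\end{abstract}

\maketitle

\section{Introduction}

Maxwell observed that a bar-joint framework without redundant bars must satisfy a linear bound on the number of bars in each of its parts. For generic frameworks in the Euclidean plane these counts are also sufficient, by the theorem of Pollaczek-Geiringer \cite{pol} and Laman \cite{lam}. In Euclidean $3$-space the double banana shows that they are not. They do suffice for some geometrically defined classes, such as triangulated spheres (Gluck \cite{glu}) and spheres with a single block and any number of holes (Cruickshank, Kitson and Power \cite{ckp}). Examples in \cite{ckp} show that they fail again as soon as there are two blocks and two holes.

The flexes in those examples come from rotations. It is therefore natural to ask whether the counts become sufficient for \emph{all} graphs in a space which has no rotations. The basic such spaces are the spaces $\ell_q^d$, and block and hole graphs are considered in that setting in \cite{cck}. Throughout the paper graphs are finite and simple, and
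\[
1<q<\infty,\qquad q\neq 2 .
\]
A graph is \emph{$(d,d)$-sparse} if $|E(J)|\le d|V(J)|-d$ for each nonempty subgraph $J$. It is \emph{$(d,d)$-tight} if, in addition, equality holds for the whole graph. By a theorem of Nash-Williams \cite{nas}, the $(d,d)$-sparse graphs are the unions of $d$ forests. Every graph which is independent in $\ell_q^d$ (see Sect.~\ref{s:pins}) is $(d,d)$-sparse. The converse was proposed by Kitson and Power \cite{kit-pow} and was put in the following form by Dewar, Kitson and Nixon \cite{dkn}.

\begin{conjecture}\label{conj}
Every $(d,d)$-sparse graph is independent in $\ell_q^d$.
\end{conjecture}

The case $d=2$ is proved in \cite{kit-pow}, and Dewar \cite{dew} extended it to all non-Euclidean normed planes. In \cite{dkn} the conjecture is verified for graphs with at most $2d$ vertices, for graphs with maximum degree at most $d+2$ and minimum degree at most $d+1$, and, when $d=3$, for triangulations of the projective plane. For even integers $q$, Sugiyama and Tanigawa \cite{sug-tan} interpret the problem in terms of the dimensions of secant varieties.

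For a general union of $k$ forests, the best bound that we know of in the literature comes from the $0$-extension move \cite{dkn}. It gives independence in dimension $2k-1$. This argument works equally well for the Euclidean norm, where $K_{2k}$ shows that it is optimal. The content of Conjecture \ref{conj} is thus that leaving the Euclidean norm saves a factor of two.

\subsection{The main result}
We show that this factor of two is indeed saved, for every graph and every exponent.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let $k\geq 2$ be an integer and let $G$ be a graph with $|E(J)|\le k|V(J)|$ for every subgraph $J$. Then $G$ is independent in $\ell_q^d$ whenever
\[
d\ \geq\ k+C\,k^{2/3}\sqrt{\log k}.
\]
\end{theorem}

The constant does not depend on $q$, on the number of vertices, or on the degrees. Hence the least dimension in which a graph is independent is asymptotically equal to its arboricity. The rank function of the rigidity matroid is determined to the same accuracy. Write $\rho_d(G)$ for the largest number of edges in a union of $d$ forests of $G$, and $\rank_{q,d}(G)$ for the largest rank of a rigidity matrix of $G$ in $\ell_q^d$.

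\begin{cor}\label{c:rank}
There is an absolute constant $C'$ such that, for every graph $G$ and every $d\geq2$,
\[
\big(1-C'd^{-1/3}\sqrt{\log d}\,\big)\,\rho_d(G)\ \le\ \rank_{q,d}(G)\ \le\ \rho_d(G).
\]
\end{cor}

For graphs of bounded degree the same method gives a result with no error term.

\begin{theorem}\label{t:degree}
Every graph of maximum degree at most $2d-1$ is independent in $\ell_q^d$.
\end{theorem}

This is sharp, since a $2d$-regular graph is not $(d,d)$-sparse. It contains the result of \cite{dkn} for graphs on at most $2d$ vertices and, for $d\ge3$, their result for maximum degree $d+2$. There is a companion theorem for graphs with a single block, which gives minimally rigid graphs in every dimension.

\begin{theorem}\label{t:block}
Let $B$ be a graph which is minimally rigid in $\ell_q^d$, possibly a single vertex, and let $H$ be a disjoint graph of maximum degree at most $2d-2$. Form $G$ by joining each vertex of $H$ to exactly one vertex of $B$. Then $G$ is independent in $\ell_q^d$, and the following statements are equivalent.
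\begin{enumerate}[(i)]
\item $G$ is minimally rigid in $\ell_q^d$.
\item $G$ is $(d,d)$-tight.
\item $H$ is $(2d-2)$-regular.
\end{enumerate}
\end{theorem}

We do not prove Conjecture \ref{conj} itself. Remark \ref{r:gap} describes where our argument loses ground.

The proofs do not use Henneberg moves or vertex splitting. Instead, vertices are removed one at a time by a move with three ingredients.
\begin{enumerate}
\item The vertex is sent to infinity in \emph{some} of its coordinates. Some of its edges are then exchanged for pins, each of which fixes one velocity coordinate of a neighbour.
\item The coordinates which stay finite are chosen, using Rado's theorem, to account for the other edges.
\item The hypothesis of Rado's theorem is verified, either by separating the neighbours into different scales or by a symmetry argument.
\end{enumerate}
The move is set up in Sect.~\ref{s:pins}. Separation of scales is used in Sect.~\ref{s:main} to prove Theorem \ref{t:main}, and symmetry is used in Sect.~\ref{s:degree} to prove Theorems \ref{t:degree} and \ref{t:block}. The standard combinatorial tools are stated in the Appendix.

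Several of these ideas have precedents. Singling out a coordinate for the edges at a vertex underlies the coning and bracing operations of \cite{dkn}. Colouring edges by directions underlies the rigid partitions of Euclidean rigidity theory (see \cite{klm}). The use of Rado's theorem for generic vectors in prescribed subspaces goes back to Lov\'asz \cite{lov}. The concavity argument in Lemma \ref{l:nested} is of a kind familiar for secant varieties \cite{adl}.

\section{Pinned coordinates and vertex elimination}\label{s:pins}

\subsection{The rigidity matrix}
Put $\alpha=q-1$ and $[d]=\{1,\dots,d\}$. A \emph{placement} of a graph $G=(V,E)$ is a map $p:V\to\bR^d$ with $p_v\ne p_w$ for each edge $vw$. Up to a scaling of its rows, the rigidity matrix of $(G,p)$ in $\ell_q^d$ is the matrix of the linear map $R(G,p):(\bR^d)^V\to\bR^E$ given by
\[
(R(G,p)u)_{vw}=\sum_{i=1}^d \operatorname{sgn}\big(p_v(i)-p_w(i)\big)\,|p_v(i)-p_w(i)|^{\alpha}\,\big(u_v(i)-u_w(i)\big).
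\]
As in \cite{kit-pow,dkn}, the graph $G$ is \emph{independent} in $\ell_q^d$ if this matrix has independent rows for some $p$. It is \emph{minimally rigid} if, for such a $p$, the kernel consists only of translations. Thus $G$ is minimally rigid if and only if it is independent and $|E|=d|V|-d$.

An \emph{ordered graph} is a graph with a linear order on its vertices. An edge $vw$ with $v<w$ is a \emph{forward edge} of $v$ and a \emph{backward edge} of $w$. Let $P(G)$ be the set of placements such that $p_v(i)>p_w(i)$ for every such edge and every $i\in[d]$. This set is nonempty, open and convex, and the entries of $R(G,p)$ are real analytic on it. A property holds \emph{generically} if it holds on a dense open subset of $P(G)$. Any matrix whose entries are analytic on $P(G)$ attains its largest rank generically.

\begin{definition}
A \emph{mobility function} $D$ on an ordered graph $G$ assigns a set $D(v)\subseteq[d]$ to each vertex $v$. Write
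\[
U(D)=\{u\in(\bR^d)^V: u_v(i)=0\text{ whenever } i\notin D(v)\}.
\]
The pair $(G,D)$ is \emph{independent at} $p\in P(G)$ if $R(G,p)$ maps $U(D)$ onto $\bR^E$. It is \emph{independent} if this holds for some $p\in P(G)$, and hence generically.
\end{definition}

The coordinates outside $D(v)$ are said to be \emph{pinned} at $v$. Pins restrict velocities and place no restriction on positions. Enlarging the sets $D(v)$ preserves independence. In particular, if $(G,D)$ is independent then so is $G$. We use the same letter for the restriction of $D$ to a subgraph.

\subsection{The elimination move}
In the rest of this section $v$ is the first vertex of $G$ and $N$ is its set of neighbours. The edges at $v$ are identified with the elements of $N$. Let $\one\in\bR^N$ be the all-ones vector. For $p\in P(G-v)$, $i\in[d]$ and $K\subseteq[d]$ define subspaces of $\bR^N$ by
\[
Q_i=\spn\big\{\one,\ (p_w(i))_{w\in N},\ (p_w(i)^2)_{w\in N}\big\},\qquad Q_K=\sum_{i\in K}Q_i ,
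\]
with $Q_\emptyset=0$. The next lemma is the only step of the independence proofs which needs $q\neq2$.

\begin{lemma}\label{l:quad}
\begin{enumerate}[(i)]
\item The span of the vectors $\phi_i(z)=((z-p_w(i))^\alpha)_{w\in N}$, where $z$ ranges over the numbers exceeding every $p_w(i)$, $w\in N$, contains $Q_i$.
\item Generically, for every nonempty $K\subseteq [d]$ and every $J\subseteq N$ with $|J|\le 2|K|+1$, the restriction map $Q_K\to\bR^J$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Suppose that $\xi\in\bR^N$ is orthogonal to all the vectors $\phi_i(z)$. Then
\[
\sum_{w\in N}\xi_w(1-xp_w(i))^\alpha=0
\]
for all small $x>0$. Consider the first three Taylor coefficients at $x=0$. Since $\alpha\neq0,1$, their vanishing says that $\xi$ is orthogonal to $Q_i$.

$(ii)$ The $2|K|+1$ functions $1$, $x_i$, $x_i^2$ $(i\in K)$ on $\bR^d$ are linearly independent. Hence there are $|J|$ points at which their evaluation matrix has rank $|J|$. The corresponding minor is a nonzero polynomial in $p$.
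\end{proof}

Let $D$ be a mobility function on $G$. For $p\in P(G-v)$ let $M(p)$ be the space of those $u\in U(D)$ whose restriction to $G-v$ lies in the kernel of $R(G-v,p)$. The component $u_v$ is an arbitrary vector supported on $D(v)$. For $c\in\bR^d$ put
\[
L(p,c)=\big\{\big(c\cdot(u_w-u_v)\big)_{w\in N}:u\in M(p)\big\}\subseteq\bR^N .
\]

\begin{prop}\label{p:elim}
Let $c\in\bR^d$ be a nonnegative vector with support $T$, and let $F=D(v)\setminus T$. Suppose that $(G-v,D)$ is independent at $p$ and that
\begin{equation}\label{e:hall}
\dim\big(L(p,c)+Q_K\big)\ \geq\ |N|-|F|+|K|\qquad\text{for all }K\subseteq F.
\end{equation}
Then $(G,D)$ is independent.
\end{prop}

\begin{proof}
By Lemma \ref{l:quad}$(i)$ and Rado's theorem (Lemma \ref{l:rado}) there are numbers $z_i$, $i\in F$, such that
\begin{equation}\label{e:span}
L(p,c)+\spn\{\phi_i(z_i):i\in F\}=\bR^N .
\end{equation}
For $i\notin F\cup T$ choose any $z_i$ exceeding every $p_w(i)$, $w\in N$. Extend $p$ to $p^\tau$ by setting
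\[
p^\tau_v(i)=\tau c_i^{1/\alpha}\quad(i\in T),\qquad p^\tau_v(i)=z_i\quad(i\notin T).
\]
Then $p^\tau\in P(G)$ for large $\tau$. Let $S_\tau:M(p)\to\bR^N$ be the map given by the rows of $R(G,p^\tau)$ for the edges at $v$. For each $u\in M(p)$,
\[
\lim_{\tau\to\infty}\tau^{-\alpha}S_\tau u=-\big(c\cdot(u_w-u_v)\big)_{w\in N}.
\]
For $i\in F$, the velocity which is the $i$th unit vector at $v$ and zero elsewhere lies in $M(p)$, and $S_\tau$ maps it to $\phi_i(z_i)$. It follows from \eqref{e:span} that $S_\tau$ is surjective for large $\tau$. The rows for $G-v$ vanish on $M(p)$ and are independent on $U(D)$. Hence all the rows are independent on $U(D)$.
\end{proof}

\begin{example}\label{ex:zero}
Suppose that $D(v)=[d]$ and $|N|\le d$, and take $c=0$. Then \eqref{e:hall} holds generically by Lemma \ref{l:quad}$(ii)$. This recovers the $0$-extension move: an ordered graph with at most $d$ forward edges at each vertex is independent in $\ell_q^d$.
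\end{example}

\subsection{Exchanging edges for pins}
Lower bounds for the dimensions in \eqref{e:hall} will come from the independence of $G-v$ with additional pins.

Let $T=(i_1,\dots,i_r)$ be a sequence of distinct coordinates. The \emph{height} $h(w)$ of a neighbour $w\in N$, relative to $T$ and $D$, is the largest $h\in\{0,\dots,r\}$ such that $i_1,\dots,i_h$ are all pinned at $w$. For $\varepsilon>0$ let $c^\varepsilon$ be the vector supported on $T$ with $c^\varepsilon(i_j)=\varepsilon^j$.

\begin{lemma}\label{l:pins}
Let $I\subseteq N$ be a set of neighbours of height less than $r$. Obtain $D'$ from $D$ by removing $i_{h(w)+1}$ from $D(w)$ for each $w\in I$. Suppose that $(G-v,D')$ is independent at $p$. Then, for all sufficiently small $\varepsilon>0$, the space $L=L(p,c^\varepsilon)$ has the following properties.
\begin{enumerate}[(i)]
\item $\dim L\geq|I|$.
\item If $D(v)$ meets $T$, and $D(b)=\emptyset$ for some $b\in N$, then $\dim L\geq|I|+1$.
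\item If $J\subseteq N$ is nonempty and the restriction map $Q_K\to\bR^J$ is surjective, then
\[
\dim(L+Q_K)\ \geq\ |J|+\big|\{w\in I:h(w)<\min\nolimits_{J}h\}\big| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The columns of $R(G-v,p)$ which are permitted by $D'$ span $\bR^{E(G-v)}$. So for each $w\in I$ there is $u^w\in M(p)$ with $u^w_v=0$ and
\[
u^w_{w'}(i_{h(w')+1})=\delta_{ww'}\qquad(w'\in I).
\]
Let $x^w=(c^\varepsilon\cdot u^w_{w'})_{w'\in N}$, which is a vector in $L$. As $\varepsilon\to0$,
\begin{equation}\label{e:scale}
x^w_{w'}=O(\varepsilon^{h(w')+1})\quad(w'\in N),\qquad
x^w_{w'}=\varepsilon^{h(w')+1}\big(\delta_{ww'}+O(\varepsilon)\big)\quad(w'\in I).
\end{equation}
The second estimate shows that the vectors $x^w$ are linearly independent, which gives $(i)$. Under the hypotheses of $(ii)$ they all vanish at $b$, while $L$ also contains $\one$. This gives $(ii)$.

For $(iii)$ put $h_0=\min_Jh$ and $I_0=\{w\in I:h(w)<h_0\}$, and note that $I_0\cap J=\emptyset$. Choose $|J|$ vectors in $Q_K$, not depending on $\varepsilon$, which restrict to the standard basis of $\bR^J$. Take the vectors $x^w$, $w\in I_0$, followed by these vectors, as the columns of a matrix. On the rows $I_0$ and $J$ it has the block form
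\[
\begin{pmatrix}X&A\\ Y&\mathrm{Id}\end{pmatrix}.
\]
Here $A$ is constant and, by \eqref{e:scale}, $Y=O(\varepsilon^{h_0+1})$ and $X=\Lambda(\mathrm{Id}+O(\varepsilon))$, where $\Lambda$ is diagonal with entries $\varepsilon^{h(w)+1}$, $w\in I_0$. These exponents are at most $h_0$. Therefore the Schur complement $X-AY$ also has the form $\Lambda(\mathrm{Id}+O(\varepsilon))$, and the matrix is invertible for small $\varepsilon$.
\end{proof}

\section{Sparse graphs}\label{s:main}

The plan of the proof of Theorem \ref{t:main} is suggested by Lemma \ref{l:pins}$(iii)$. Given $K$, let $J$ consist of the $2|K|$ highest neighbours. If at most half of them lie in $I$, and there are few ties in height, then $\dim(L+Q_K)$ is nearly $|I|+|K|$ or more. This is what \eqref{e:hall} requires when $|F|$ is a little larger than $|N\setminus I|$.

We therefore need an ordering, and a choice of the sets $I$, for which these conditions hold at every step. Each edge will be charged to one of its ends. An edge charged to its later end becomes a pin at that end. An edge charged to its earlier end uses up one of the coordinates in the set $F$ for that end.

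\subsection{Balanced orderings}

\begin{lemma}\label{l:balanced}
Suppose that $|E(J)|\le k|V(J)|$ for every subgraph $J$ of $G$. Then there is an ordering of $G$ and a function $y:E\to[0,\frac12]$ such that, for every vertex $v$,
\begin{equation}\label{e:load0}
\sum_{e\text{ backward at }v}y(e)\ +\sum_{e\text{ forward at }v}\big(1-y(e)\big)\ \le\ k .
\end{equation}
\end{lemma}

\begin{proof}
Consider the ways of dividing each edge $e=vw$ into nonnegative shares $x(e,v)+x(e,w)=1$ so that the shares at each vertex sum to at most $k$. They form a compact set, which is nonempty by Hall's theorem. Choose a division which minimises the sum of the squares of the shares.

Draw an arc from $v$ to $w$ when $x(vw,v)>\frac12$. Suppose that these arcs contain a directed cycle. On each arc of the cycle move the same small amount from the share of the tail to the share of the head. This preserves the total at each vertex and reduces the sum of squares, which is a contradiction. So the vertices can be ordered with every arc pointing forward. For an edge $vw$ with $v<w$ let $y(vw)=x(vw,w)$.
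\end{proof}

Fix $G$ as in Theorem \ref{t:main}, together with such an ordering. By \eqref{e:load0} each vertex has at most $2k$ forward edges, and so $G$ is independent for $d\ge 2k$ by Example \ref{ex:zero}. After increasing $C$ we may therefore assume that $k$ exceeds any given absolute constant.

Replace by zero all the values of $y$ which are less than $1/k$. Write $y(X)=\sum_{e\in X}y(e)$, let $E_v$ be the set of forward edges of $v$, and let $b(v)$ be the sum of $y$ over the backward edges of $v$. We now have
\begin{equation}\label{e:load}
|E_v|\le 2k,\qquad b(v)\le k,\qquad b(v)+|E_v|-y(E_v)\le k+2 .
\end{equation}
Call an edge $e$ \emph{positive} if $y(e)>0$. Each vertex has at most $k^2$ positive backward edges.

\subsection{Stacks and offsets}
Put
\[
s=\lceil k^{1/3}\rceil,\qquad \lambda=4\sqrt{(k/s)\log k},\qquad r=\lceil k/s+\lambda\rceil+s .
\]
We shall use $s$ disjoint sequences of $r$ coordinates, called \emph{stacks}. Each vertex $v$ will go to infinity in the coordinates of one stack, with index $\sigma(v)$. To break ties, each vertex $w$ will start with its first $o(w)$ coordinates pinned in every stack.

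Given maps $\sigma:V\to[s]$ and $o:V\to\{0,\dots,s-1\}$, define the \emph{level} of an edge $vw$, with $v<w$, to be
\[
\theta(vw)=o(w)+\sum\big\{y(v'w): v'w\in E,\ v'<v,\ \sigma(v')=\sigma(v)\big\}.
\]

\begin{lemma}\label{l:random}
For sufficiently large $k$ the maps $\sigma$ and $o$ can be chosen so that,
\begin{enumerate}[(i)]
\item for each $w\in V$ and $a\in[s]$, the sum of $y(vw)$ over the backward edges $vw$ of $w$ with $\sigma(v)=a$ is at most $k/s+\lambda$, and,
\item for each $v\in V$ and each integer $j$, at most $4k/s$ positive edges $e\in E_v$ have $\lfloor\theta(e)\rfloor=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the values of $\sigma$ independently and uniformly. Each sum in $(i)$ has mean at most $k/s$. By Lemma \ref{l:prob}$(i)$, the probability that $(i)$ fails at a given vertex $w$ is at most $sk^{-16/3}\le k^{-4}$. This event is determined by at most $k^2$ of the variables $\sigma(v)$, and each variable is involved in at most $2k$ of the events. Thus each event shares variables with at most $2k^3$ others. By the local lemma (Lemma \ref{l:prob}$(ii)$) some $\sigma$ satisfies $(i)$.

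Fix this $\sigma$ and choose the values of $o$ independently and uniformly. For given $v$ and $j$ the events $\lfloor\theta(e)\rfloor=j$, $e\in E_v$, are independent, since the edges have distinct later ends. Each has probability at most $1/s$. So the number of edges counted in $(ii)$ has mean at most $2k/s$, and it exceeds $4k/s$ with probability at most $\exp(-2k/(3s))$. Only the values $0\le j<k+s$ occur. Hence, for large $k$, condition $(ii)$ fails at $v$ with probability at most $k^{-4}$. This event is determined by the offsets at the later ends of the positive edges in $E_v$. There are at most $2k$ of these offsets, and each is involved in at most $k^2$ of the events. The local lemma applies again.
\end{proof}

Fix such maps $\sigma$ and $o$. For each vertex $v$, list $E_v$ in order of nonincreasing level. For each vertex $w$ and each $a\in[s]$, list the backward edges $vw$ of $w$ with $\sigma(v)=a$ in increasing order of $v$. The lists of either kind are pairwise disjoint, and so their initial segments form a laminar family. By Lemma \ref{l:round} there is a set $Z$ of positive edges such that
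\begin{equation}\label{e:round}
\lfloor y(X)\rfloor\ \le\ |Z\cap X|\ \le\ \lceil y(X)\rceil
\end{equation}
for every initial segment $X$ of a list of either kind. The edges of $Z$ are those which are charged to their later ends.

\subsection{Independence of sparse graphs}

\begin{proof}[Proof of Theorem \ref{t:main}]
We show that $G$ is independent in $\ell_q^d$ provided that
\begin{equation}\label{e:d}
d\geq sr\qquad\text{and}\qquad d\geq k+r+s^2+8k/s+3 .
\end{equation}
This suffices, since both lower bounds are $k+O(k^{2/3}\sqrt{\log k})$.

Choose disjoint stacks $T_1,\dots,T_s$ in $[d]$, each of length $r$. For a vertex $v$ let $G_v$ be the subgraph induced by the vertices $w\geq v$. For such $w$, and for $a\in[s]$, let
\[
n_v(w,a)=\big|\{v'w\in Z: v'<v,\ \sigma(v')=a\}\big| .
\]
By \eqref{e:round} and Lemma \ref{l:random}$(i)$ we have $o(w)+n_v(w,a)<r$. Define a mobility function $D_v$ on $G_v$ by pinning at $w$ the first $o(w)+n_v(w,a)$ coordinates of $T_a$, for each $a$, and no other coordinates.

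We prove by reverse induction on $v$ that $(G_v,D_v)$ is independent. The case of the first vertex gives the theorem. If $v$ is the last vertex then $G_v$ has no edges. Otherwise let $v^+$ be the next vertex, and choose $p\in P(G_{v^+})$ at which $(G_{v^+},D_{v^+})$ is independent and the conclusion of Lemma \ref{l:quad}$(ii)$ holds.

Apply Sect.~\ref{s:pins} to $G_v$ with $D=D_v$, $T=T_{\sigma(v)}$ and $I=\{w\in N:vw\in Z\}$. The function $D'$ of Lemma \ref{l:pins} agrees with $D_{v^+}$ on $G_{v^+}$. So that lemma applies to $L=L(p,c^\varepsilon)$ for a sufficiently small $\varepsilon$. The height of $w\in N$ is $h(w)=o(w)+n_v(w,\sigma(v))$, and \eqref{e:round} gives
\begin{equation}\label{e:height}
\lfloor\theta(vw)\rfloor\ \le\ h(w)\ \le\ \lceil\theta(vw)\rceil .
\end{equation}

We first estimate the size of $F=D_v(v)\setminus T$. By \eqref{e:round}, the number of coordinates pinned at $v$ is at most $s(s-1)+(b(v)+s)$. Hence \eqref{e:d} gives
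\[
|F|\ \geq\ d-r-s^2-b(v)\ \geq\ k+3-b(v)+8k/s .
\]
Also $|I|\geq y(E_v)-1$, and so $|N|-|I|\le k+3-b(v)$ by \eqref{e:load}. It follows that $|N|-|F|\le|I|-8k/s$. By Proposition \ref{p:elim} it is now enough to prove that, for all $K\subseteq F$,
\begin{equation}\label{e:goal}
\dim(L+Q_K)\ \geq\ \min\big\{\,|N|,\ |I|+|K|-8k/s\,\big\}.
\end{equation}

If $K=\emptyset$ then this follows from Lemma \ref{l:pins}$(i)$. If $K\neq\emptyset$ and $|N|\le 2|K|$ then $Q_K=\bR^N$. In the remaining case let $J\subseteq N$ correspond to the first $2|K|$ edges in the list of $E_v$. Since $y\le\frac12$, it follows from \eqref{e:round} that $|I\cap J|\le|K|$.

Let $j$ be the integer part of the level of the last of these edges. By \eqref{e:height} we have $\min_Jh\geq j$. Suppose that $w\in I\setminus J$ and $h(w)\geq\min_Jh$. Then $\lceil\theta(vw)\rceil\geq j$ by \eqref{e:height}, while $\lfloor\theta(vw)\rfloor\le j$ because $vw$ comes later in the list. Thus $vw$ is a positive edge with $\lfloor\theta(vw)\rfloor\in\{j-1,j\}$. By Lemma \ref{l:random}$(ii)$ there are at most $8k/s$ such neighbours $w$. Lemmas \ref{l:quad}$(ii)$ and \ref{l:pins}$(iii)$ now give
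\[
\dim(L+Q_K)\ \geq\ 2|K|+\big(|I|-|K|-8k/s\big).
\]
This proves \eqref{e:goal} and completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:rank}]
A set of independent rows of a rigidity matrix corresponds to a $(d,d)$-sparse subgraph, which is a union of $d$ forests. This gives the upper bound.

For the lower bound let $k=d-\lceil Cd^{2/3}\sqrt{\log d}\,\rceil$. We may assume that $k\geq 2$, since the other values of $d$ are bounded and are covered by the choice of $C'$. Take $d$ edge-disjoint forests in $G$ with $\rho_d(G)$ edges in total. The $k$ largest of them have at least $(k/d)\rho_d(G)$ edges, and their union is independent by Theorem \ref{t:main}.
\end{proof}

\section{Graphs of bounded degree}\label{s:degree}

\subsection{Nested pins}
In this section there is a single stack. For $\eta:V\to\{0,\dots,d\}$ let $D_\eta$ be the mobility function with
\[
D_\eta(w)=\{\eta(w)+1,\dots,d\}.
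\]
When the pins do not distinguish between the coordinates in $F$, ties in height cost nothing.

\begin{lemma}\label{l:nested}
Let $v$ be the first vertex of an ordered graph $G$, let $N$ be its set of neighbours, and let $I\subseteq N$ and $0\le h\le d$. Suppose that,
\begin{enumerate}[(a)]
\item $\eta(v)\le h$, each $w\in I$ has $\eta(w)<h$, and every other vertex $w$ has $\eta(w)\le h$ or $\eta(w)=d$,
\item $|N|\le 2(d-h)+1$, and,
\item $|N\setminus I|\le d-h+\delta$, where $\delta=1$ if $\eta(v)<h$ and some $b\in N$ has $\eta(b)=d$, and $\delta=0$ otherwise.
\end{enumerate}
Let $\eta'$ be obtained by increasing $\eta$ by one on $I$. If $(G-v,D_{\eta'})$ is independent then so is $(G,D_\eta)$.
\end{lemma}

\begin{proof}
Take $D=D_\eta$, $T=(1,\dots,h)$ and $F=\{h+1,\dots,d\}$, and put $t=|F|$. By Lemma \ref{l:pins}$(i)$ and $(ii)$ there is a nonnegative vector $c$ with support $T$, and a placement $p^0$ at which $(G-v,D)$ is independent, such that
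\begin{equation}\label{e:g0}
\dim L(p^0,c)\ \geq\ |I|+\delta\ \geq\ |N|-t .
\end{equation}
If $t=0$ then Proposition \ref{p:elim} applies at once, so assume that $t\geq1$.

Fix this $c$. For $K\subseteq F$ consider the linear map from $U(D)\oplus(\bR^3)^K$ to $\bR^{E(G-v)}\oplus\bR^N$ which sends $(u,x)$ to
\[
\Big(R(G-v,p)u,\ \Big(c\cdot(u_w-u_v)+\sum_{i\in K}\big(x_{i0}+x_{i1}p_w(i)+x_{i2}p_w(i)^2\big)\Big)_{w\in N}\Big).
\]
Its matrix is analytic on $P(G-v)$. Wherever $(G-v,D)$ is independent, its rank is $|E(G-v)|+\dim(L(p,c)+Q_K)$. Thus $\dim(L(p,c)+Q_K)$ has a generic value, which is its maximum over all such $p$.

By (a), each set $D(w)$ either contains $F$ or is empty. Hence the permutations of the coordinates in $F$ preserve $D$, as well as $c$ and $P(G-v)$. It follows that the generic value depends only on $|K|$, and we denote it by $g(|K|)$. Choose $p$ at which $(G-v,D)$ is independent and all the generic values are attained.

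The function $K\mapsto\dim(L(p,c)+Q_K)$ is submodular, and so $g$ is concave on $\{0,\dots,t\}$. We have $g(0)\geq|N|-t$ by \eqref{e:g0}, and $g(t)=|N|$ by (b) and Lemma \ref{l:quad}$(ii)$. By concavity $g(j)\geq|N|-t+j$ for $0\le j\le t$. This is \eqref{e:hall}, and Proposition \ref{p:elim} completes the proof.
\end{proof}

\subsection{Maximum adjacency orderings}
Condition (a) will be ensured by the ordering of Nagamochi and Ibaraki \cite{nag-iba}. In a \emph{maximum adjacency ordering} $v_1,\dots,v_n$ of a graph, each $v_j$ is chosen from the remaining vertices so as to have the largest number of neighbours in $\{v_1,\dots,v_{j-1}\}$. Let $\beta_j$ be this number, put $\beta_{n+1}=0$, and let $\gamma_j=\max\{\beta_j,\beta_{j+1}\}$. The following facts are immediate from the definition.
\begin{enumerate}[({M}1)]
\item Each of $v_j,\dots,v_n$ has at most $\gamma_j$ neighbours in $\{v_1,\dots,v_j\}$.
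\item $\gamma_j\le\beta_j+1$. If equality holds then $v_jv_{j+1}$ is an edge.
\end{enumerate}

Condition (c) will be ensured by pairing edges. Recall that the edges of any multigraph can be assigned to their ends so that a vertex of degree $m$ receives at most $\lceil m/2\rceil$ edges. To see this, join the vertices of odd degree to a new vertex and follow an Euler tour in each component.

\begin{proof}[Proof of Theorem \ref{t:degree}]
Take a maximum adjacency ordering of $G$. At each vertex, list the backward edges in the order of their earlier ends. Pair the first with the second, the third with the fourth, and so on. If their number is odd then the last one is left unpaired.

Regard each pair as an edge of an auxiliary multigraph, joining the earlier ends of its two members. By the observation above we can declare one member of each pair to be \emph{free}, in such a way that a vertex with $m$ paired forward edges has at most $\lceil m/2\rceil$ free forward edges. Let $Z$ be the set of edges which are not free.

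Let $G_j$ be the subgraph induced by $v_j,\dots,v_n$. For $w\in V(G_j)$ let $\eta_j(w)$ be the number of edges of $Z$ which join $w$ to $\{v_1,\dots,v_{j-1}\}$. Put $h_j=\lceil\gamma_j/2\rceil\le d$. Among the first $m$ backward edges of any vertex at most $\lceil m/2\rceil$ lie in $Z$. So by (M1) both $\eta_j$ and $\eta_{j+1}$ are bounded by $h_j$.

We show by reverse induction that $(G_j,D_{\eta_j})$ is independent, the case $j=n$ being trivial. For $j<n$ apply Lemma \ref{l:nested} with $v=v_j$, $h=h_j$ and $I=\{w\in N:v_jw\in Z\}$, so that $\eta'=\eta_{j+1}$ on $G_{j+1}$. Condition (a) has just been verified. Put $t=d-h_j$ and note that $|N|\le 2d-1-\beta_j$. There are two cases.

\emph{Case 1)} Suppose that $2h_j\le\beta_j+1$. Then $|N|\le 2t$.

\emph{Case 2)} Otherwise, by (M2), $2h_j=\beta_j+2$ and $\beta_{j+1}=\beta_j+1$ is odd. Then $|N|\le 2t+1$. Moreover $v_jv_{j+1}$ is an edge. It is the last backward edge of $v_{j+1}$ and so it is unpaired.

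In both cases (b) holds and $v_j$ has at most $2t$ paired forward edges. At most $t$ of these are free, which gives (c). This completes the induction, and the case $j=1$ is the theorem.
\end{proof}

\subsection{A single block}

\begin{proof}[Proof of Theorem \ref{t:block}]
Take a maximum adjacency ordering $v_1,\dots,v_n$ of $H$, with $\beta_j$ and $\gamma_j$ computed in $H$. Order the graph $G'=G-E(B)$ by placing the vertices of $B$ last. Call the edge from $v_j$ to $B$ the \emph{anchor} of $v_j$.

At each vertex of $H$ pair the backward edges as in the previous proof. If $\beta_j$ is odd, pair the last backward edge of $v_j$ with the anchor of $v_j$. As before, regard each pair as joining the earlier ends of its members, and declare one member of each pair to be free so that a vertex with $m$ paired forward edges has at most $\lceil m/2\rceil$ free forward edges. Let $Z$ be the set of edges of $H$ which are not free.

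For $1\le j\le n+1$ let $G_j=G'-\{v_1,\dots,v_{j-1}\}$. Define $\eta_j$ as before on the vertices of $H$, and put $\eta_j=d$ on the vertices of $B$. The graph $G_{n+1}$ has no edges. For $j\le n$ apply Lemma \ref{l:nested} to $G_j$ with
\[
v=v_j,\qquad h=\lfloor\beta_j/2\rfloor+1\le d,\qquad I=\{w\in N:v_jw\in Z\}.
\]
By (M2) we have $h\geq\lceil\gamma_j/2\rceil$, and so (a) holds as before. Put $t=d-h$. Counting the anchor, we have $|N|\le 2d-1-\beta_j$. Thus $|N|\le 2t$ if $\beta_j$ is odd. If $\beta_j$ is even then $|N|\le 2t+1$ and the anchor is unpaired. So (b) holds and $v_j$ has at most $t$ free forward edges.

The set $N\setminus I$ corresponds to the free forward edges together with the anchor. If the anchor is free then (c) follows. If it is not, then exactly $\lfloor\beta_j/2\rfloor$ backward edges of $v_j$ lie in $Z$. In that case $\eta_j(v_j)<h$, so $\delta=1$ and (c) follows again. By induction $(G',D_{\eta_1})$ is independent.

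The placements at which $B$ is independent form a nonempty open set, and each of them extends to a member of $P(G')$. So there is a placement at which both $B$ and $(G',D_{\eta_1})$ are independent. There the rows for $G'$ are independent on the columns of $H$, while the rows for $B$ are independent and vanish on those columns. Hence $G$ is independent.

It follows that $G$ is $(d,d)$-sparse, and that $(i)$ and $(ii)$ are both equivalent to $|E(G)|=d|V(G)|-d$. Since $B$ is $(d,d)$-tight, this count says that $|E(H)|=(d-1)n$. In view of the degree bound, this is equivalent to $(iii)$.
\end{proof}

\begin{remark}\label{r:gap}
The error term in Theorem \ref{t:main} has three sources. A vertex does not use its own velocities in the stack along which it goes to infinity, the stacks do not fill evenly, and coordinates are spent on offsets and ties. Lemma \ref{l:nested} avoids these losses, but it needs a most heavily pinned vertex to have small degree, and we cannot arrange this for sparse graphs with very unequal degrees. The norms $\ell_1$ and $\ell_\infty$ are not covered here, since the proofs of Lemma \ref{l:quad} and Proposition \ref{p:elim} do not apply to them.
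\end{remark}

\section{Appendix}
We state the standard results used above in the forms in which they are applied.

\subsection{Rado's theorem}
The following is the defect form of Rado's theorem on independent transversals \cite{rad,per}. It is applied in the quotient $X/L$ to finite subsets of the sets $S_i$ having the same spans.

\begin{lemma}\label{l:rado}
Let $L$ be a subspace of a finite dimensional vector space $X$, and let $(S_i)_{i\in F}$ be a finite family of nonempty subsets of $X$. Suppose that
\[
\dim\Big(L+\sum_{i\in K}\spn S_i\Big)\geq\dim X-|F|+|K|\qquad\text{for all }K\subseteq F.
\]
Then there are vectors $x_i\in S_i$ with $L+\spn\{x_i:i\in F\}=X$.
\end{lemma}

\subsection{Rounding}
A family of sets is \emph{laminar} if any two of its members are disjoint or nested.

\begin{lemma}\label{l:round}
Let $\mathcal{L}$ be the union of two laminar families of subsets of a finite set $E$, and let $y:E\to[0,1]$. Then there is a subset $Z$ of the support of $y$ with $\lfloor y(X)\rfloor\le|Z\cap X|\le\lceil y(X)\rceil$ for all $X\in\mathcal{L}$.
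\end{lemma}

\begin{proof}
The inequalities $0\le x(e)\le\lceil y(e)\rceil$ and $\lfloor y(X)\rfloor\le x(X)\le\lceil y(X)\rceil$ define a polytope which contains $y$. The incidence matrix of $\mathcal{L}$ is totally unimodular, by a theorem of Edmonds (see \cite[Chapter 41]{sch}). So every vertex of the polytope is the indicator function of a suitable set $Z$.
\end{proof}

\subsection{Probabilistic estimates}
Part $(i)$ below is a form of the Chernoff--Bernstein bound \cite[Chapter 2]{blm}, and part $(ii)$ is the Lov\'asz local lemma \cite[Chapter 5]{alo-spe}.

\begin{lemma}\label{l:prob}
\begin{enumerate}[(i)]
\item Let $S$ be a sum of independent random variables with values in $[0,1]$, and suppose that $S$ has mean at most $\mu$. If $0<\lambda\le\mu$ then $S\geq\mu+\lambda$ with probability at most $\exp(-\lambda^2/(3\mu))$.
\item Consider finitely many events, each determined by a subset of a family of independent random variables. Suppose that each event has probability at most $\pi$ and shares variables with at most $m$ of the others. If $\mathrm{e}\,\pi(m+1)\le1$ then, with positive probability, none of the events occurs.
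\end{enumerate}
\end{lemma}

\end{document}
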